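\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ball}{\operatorname{ball}}

\title{A Short Proof that Unit Disk Graphs Have a\\ Linear-Size Well-Separated Pair Decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A $c$-well-separated pair decomposition (WSPD) of a metric space covers all pairs of points by pairs of sets whose distance is at least $c$ times their diameters. Two recent papers, by Gao and by de Berg, Gudmundsson and Wong, show that the weighted unit disk graph of $n$ points in the plane has a WSPD of size $O(n)$. This note gives a shorter proof, which also attains the optimal dependence on $c$. We split the graph into shortest paths, each leading to the vertex farthest from the earlier ones, and take every $r$-th vertex of each path as the net at scale $r$. The size bound then follows from an area estimate and a geometric series.
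\end{abstract}

\section{Introduction}

Let $(X,d)$ be a finite metric space and let $c>1$. For $A,B\subseteq X$, write $D(A)$ for the diameter of $A$ and $d(A,B)$ for the least distance between a point of $A$ and a point of $B$. A pair $(A,B)$ of disjoint nonempty sets is \emph{$c$-well-separated} if
$$d(A,B)\geq c\cdot\max\{D(A),D(B)\}.$$
It \emph{covers} $\{x,y\}$ if one of $x,y$ lies in $A$ and the other in $B$. A \emph{$c$-well-separated pair decomposition ($c$-WSPD)} is a family of such pairs that together cover every two distinct points of $X$. Its \emph{size} is the number of pairs.

Here $X$ is a set of $n$ points in the plane. Its \emph{unit disk graph} $G$ has an edge $xy$ of weight $\|x-y\|$ whenever $\|x-y\|\le 1$, and $d$ is the shortest-path distance in $G$. We take $G$ to be connected, so that $d$ is a metric. For fixed $c$, Gao and Zhang~\cite{GZ05} found a $c$-WSPD of size $O(n\log n)$ and asked whether the logarithm is needed. Har-Peled, Raichel and Robson~\cite{HRR25} sharpened the bound to $O(c^2n\log n)$. In November 2026, Gao~\cite{Gao26} and de Berg, Gudmundsson and Wong~\cite{BGW26} removed the factor $\log n$. The latter paper obtains size $O(nc^2\log c)$ for large $c$ and shows that this is optimal.

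\paragraph{New Results.}
We give a simpler proof of the linear bound, in its optimal form.

\begin{theorem}\label{thm:main}
For every $c>1$, every connected weighted unit disk graph of $n$ points in the plane has a $c$-WSPD of size $O(nc^2\log(2c))$. In particular, the size is $O(n)$ for each fixed $c$.
\end{theorem}

The whole proof is in Section~\ref{sec:main}. The only result it quotes is the classical WSPD for the Euclidean plane. Section~\ref{sec:once} adds that each pair of points can be covered exactly once.

Both earlier proofs start from an arbitrary hierarchy of nets and count pairs of nearby net points over all scales. Gao~\cite{Gao26} does this with a planar spanner, random padded decompositions and a potential function, and needs a further reduction to point sets of bounded density. De Berg et al.~\cite{BGW26}, whose proof is the closest to ours, start from a reduction and a packing bound of~\cite{HRR25}. They grow short disjoint paths, called stubs, from those net points that are far from the existing stubs. They then project the other net points onto their nearest stubs, and treat three types of pairs in three lemmas.

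Like them, we pay for pairs with the vertices of disjoint shortest paths, and charge a pair on two different paths to the later path. The new step is to choose the paths first and read the nets off them. Every net point then lies on a path, and its position along that path \emph{equals} its distance from all earlier paths. So there are no near and far points to distinguish, nothing to project, and no disjointness lemma to prove. At scale $r$, only the first $O(c)$ net points of a path can be near an earlier path, and each is near $O(c^2r)$ net points. A path with $\ell$ vertices has net points only when $r\le\ell$, so these costs form a geometric series with sum $O(\ell)$ for fixed $c$.

Our construction takes polynomial time, which we do not optimize. For a construction in time $O(n\log n)$ when $c$ is fixed, and for the lower bound, see~\cite{BGW26}.

\paragraph{Related Work.}
The WSPD is due to Callahan and Kosaraju~\cite{CK95}. Linear size is also achievable in doubling metrics~\cite{HM06}, and size $O(n\log n)$ in low-density graphs~\cite{GW26}. From~\cite{HRR25} we borrow the plan of using a Euclidean WSPD for short distances and nets for long ones. Our Lemma~\ref{lem:pack} is a version of their packing bound. Our paths combine the farthest-first rule of Gonzalez~\cite{Gon85} with the greedy Steiner tree of Imase and Waxman~\cite{IW91}, which attaches each new terminal to the current tree by a shortest path. On a tree they give the familiar long-path decomposition.

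\paragraph{AI Disclosure.}
The proof and the text of this note were produced by Claude, an AI model.

\section{Linear-Size WSPD}\label{sec:main}

We make no assumption on the density of $X$. Let $h(x,y)$ be the \emph{hop distance}, the least number of edges on a path from $x$ to $y$ in $G$, and let $\ball(p,R)=\{x\in X: h(p,x)\le R\}$. We have
\begin{equation}\label{eq:hop}
\|x-y\|\le d(x,y)\le h(x,y)\le 2d(x,y)+1.
\end{equation}
For the last inequality, take a path of weight $d(x,y)$ with as few edges as possible, say $k$. Any two consecutive edges on it have total weight more than $1$, since otherwise a single edge could replace them. Hence $d(x,y)\ge\lfloor k/2\rfloor\ge (h(x,y)-1)/2$.

Short distances will be handled by the following result.

\begin{theorem}[Callahan and Kosaraju~\cite{CK95}]\label{thm:CK}
For every $s>1$, any $n$ points in the plane have an $s$-WSPD of size $O(s^2n)$ with respect to the Euclidean distance.
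\end{theorem}

\subsection{Algorithm}

\paragraph{Paths.}
Pick any vertex $o$, put $P_0=\{o\}$, and give $o$ the label $t(o)=0$. For $j=1,2,\dots$, as long as $S_j=P_0\cup\dots\cup P_{j-1}$ is not all of $X$, do the following. Choose a vertex whose hop distance $\ell_j$ from $S_j$ is largest, and a path $v_0,v_1,\dots,v_{\ell_j}$ from some $v_0\in S_j$ to this vertex. Put $P_j=\{v_1,\dots,v_{\ell_j}\}$, and give $v_k$ the label $t(v_k)=k$ for $1\le k\le \ell_j$.

The path is a shortest one from $S_j$, so $h(v_k,S_j)=k$. Thus the sets $P_j$ partition $X$, and $\sum_{j\ge1}\ell_j=n-1$. Moreover, for $p\in P_j$,
\begin{equation}\label{eq:key}
h(p,q)=|t(p)-t(q)|\ \text{ if } q\in P_j,
\qquad
h(p,q)\ge t(p)\ \text{ if $q$ is on an earlier path.}
\end{equation}

\paragraph{Nets.}
A \emph{scale} is a number $r\in\{2,4,8,\dots\}$. The net at scale $r$ is
$$N_r=\{v\in X: r\text{ divides }t(v)\}.$$

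\begin{lemma}\label{lem:cover}
Every vertex is within $2r$ hops of $N_r$.
\end{lemma}

\begin{proof}
Consider the first moment at which every vertex is fewer than $r$ hops from the union $S$ of the paths chosen so far. By the farthest-first rule, each of these paths other than $P_0$ has $\ell_j\ge r$. Each of its vertices is therefore within $r$ hops of a vertex with label in $\{r,2r,3r,\dots\}$. As $o\in N_r$, all of $S$ is within $r$ hops of $N_r$.
\end{proof}

\paragraph{Pairs.}
Let $K=53c$, and let $E_r$ be the set of pairs $\{p,q\}$ of distinct points of $N_r$ with $h(p,q)\le Kr$. For $r\geq n$ we have $N_r=\{o\}$, so $E_r$ is empty. The \emph{candidates} are
\begin{itemize}
\item the pairs of a Euclidean $24c$-WSPD of $X$, given by Theorem~\ref{thm:CK}, and
\item the pairs $\bigl(\ball(p,2r),\ball(q,2r)\bigr)$, for every scale $r$ and every $\{p,q\}\in E_r$.
\end{itemize}
The algorithm outputs those candidates that are $c$-well-separated with respect to $d$.

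We check that the output covers any two distinct points $x,y$. Suppose first that $d(x,y)<24c$, and let $(A,B)$ be a Euclidean pair covering them. Both sets have Euclidean diameter at most $\|x-y\|/(24c)<1$. They are thus cliques of $G$, and their diameters under $d$ equal their Euclidean diameters. Since $d(A,B)$ is at least the Euclidean distance between $A$ and $B$, this candidate is output.

Otherwise there is a scale $r$ with $12cr\le d(x,y)<24cr$. By Lemma~\ref{lem:cover}, there are $p,q\in N_r$ with $x\in A=\ball(p,2r)$ and $y\in B=\ball(q,2r)$. By~\eqref{eq:hop}, $D(A),D(B)\le 4r$, and
$$d(A,B)\ge d(x,y)-8r\ge 4cr,\qquad h(p,q)\le 2d(x,y)+1+4r\le Kr.$$
So $p\neq q$, the pair $(A,B)$ is a candidate, and it is output.

\subsection{Size of WSPD}

There are $O(c^2n)+\sum_r|E_r|$ candidates. Theorem~\ref{thm:main} therefore follows from the next lemma.

\begin{lemma}\label{lem:sum}
$\sum_r|E_r|=O(nK^2\log K)$, where the sum is over all scales.
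\end{lemma}

Its proof uses the plane only through an area estimate.

\begin{lemma}\label{lem:pack}
For every vertex $p$ and scale $r$, at most $33K^2r$ points of $N_r$ lie in $\ball(p,Kr)$.
\end{lemma}

\begin{proof}
By~\eqref{eq:key}, any two vertices with even labels are at least two hops apart. The disks of radius $1/2$ centered at these vertices are therefore disjoint. To each $q\in N_r\cap\ball(p,Kr)$ other than $o$, assign the $r/2$ disks centered at the vertices of its path with labels $t(q),t(q)-2,\dots,t(q)-r+2$. No disk is assigned twice, and all assigned disks lie in the disk of radius $(K+1)r\le 2Kr$ around $p$. Comparing areas, there are at most $16K^2r^2$ assigned disks. So there are at most $32K^2r$ such points $q$, and $o$ adds at most one more.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sum}]
Charge each pair of $E_r$ to its point on the later path, or to its point with the larger label if both are on the same path. The vertex $o$ is never charged. By~\eqref{eq:key}, a point $p\in N_r$ is charged for at most $K$ pairs on its own path. Again by~\eqref{eq:key}, it is charged for other pairs only if $t(p)\le Kr$, and then for at most $33K^2r$ of them by Lemma~\ref{lem:pack}.

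Fix a path $P_j$ with $j\ge1$, and write $\ell=\ell_j$. It contains no point of $N_r$ if $r>\ell$. Otherwise it contains at most $\ell/r$ points of $N_r$, and at most $\min\{K,\ell/r\}$ of these have a label at most $Kr$. Its total charge over all scales is thus at most
$$\sum_{r\le\ell}\Bigl(\frac{K\ell}{r}+33K^2\min\{Kr,\ell\}\Bigr)\le K\ell+33K^2\ell\,(\log_2K+3).$$
Indeed, $\sum_r 1/r\le1$, the terms $Kr$ with $r\le\ell/K$ add up to at most $2\ell$, and at most $\log_2K+1$ scales lie in $(\ell/K,\ell]$. Summing over $j$ and using $\sum_j\ell_j<n$ proves the lemma, and with it Theorem~\ref{thm:main}.
\end{proof}

\section{Covering Each Pair Exactly Once}\label{sec:once}

Theorem~\ref{thm:main}, like the theorem of~\cite{Gao26}, allows a pair of points to be covered several times. The original definition in~\cite{CK95} does not, and~\cite{BGW26} treats both versions. The following lemma transfers Theorem~\ref{thm:main} to the stricter version. It combines the usual net-tree construction~\cite{HM06,Gao26} with the instance-optimality argument of~\cite{HRR25}.

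\begin{lemma}
If a finite metric space has a $20c$-WSPD of size $m$, then it has a $c$-WSPD of size at most $2m$ that covers every two distinct points exactly once.
\end{lemma}

\begin{proof}
For each integer $i$, let $M_i=X$ if $2^i$ is less than the smallest distance. Otherwise let $M_i$ be a maximal subset of $M_{i-1}$ with pairwise distances greater than $2^i$. Give each point of $M_{i-1}$ a parent in $M_i$ at distance at most $2^i$. The ancestor $x_i\in M_i$ of a point $x$ then satisfies $d(x,x_i)\le2^{i+1}$.

For $x\ne y$, take the largest $i$ with $d(x_i,y_i)\ge8c\,2^i$. It exists, because the inequality holds for all small $i$ and fails for all large $i$. Put $p=x_i$ and $q=y_i$, and output the pair of sets $\{z:z_i=p\}$ and $\{z:z_i=q\}$. Any two points covered by this pair have the same ancestors as $x,y$ from level $i$ upward, so they select the same $i$ and $\{p,q\}$. Hence every two points are covered exactly once. The two sets have diameter at most $4\cdot2^i$ and distance at least $(8c-4)2^i\ge4c\,2^i$, so they are $c$-well-separated.

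By the choice of $i$, we have $d(p,q)\le d(x_{i+1},y_{i+1})+4\cdot2^i<20c\,2^i$. Charge the output pair to a pair $(A,B)$ of the given WSPD that covers $\{p,q\}$. Then $D(A),D(B)<2^i$, so each of $A,B$ contains just one point of $M_i$, and $(A,B)$ is charged at most once per level. Also,
$$6c\,2^i<d(p,q)-D(A)-D(B)\le d(A,B)<20c\,2^i,$$
which holds for at most two values of $i$.
\end{proof}

\end{document}
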